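\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1}\ {\it #2}\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Positive integers: the dimension of the set\\ of counterexamples to W.M. Schmidt's conjecture}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\centerline{\bf Abstract.}
Let $\omega_+(\alpha)$ be the Diophantine exponent of the form $\|m_1\alpha_1+\dots+m_n\alpha_n\|$ in non-negative integers, where $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Z$. For every $n\ge2$ and every possible value $\sigma<n$ we give a variational formula for the Hausdorff and packing dimensions of the set $\{\omega_+=\sigma\}$. For $n=2$ we evaluate it in closed form. In particular, the counterexamples to Schmidt's conjecture form a set of dimension $4/3$. For every $n$, the vectors with the least possible exponent $\frac{1+\sqrt5}{2}$ form a set of Hausdorff dimension $3-\sqrt5$.
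\end{small}

\section{Introduction}

Throughout, $\|\xi\|={\rm dist}(\xi,\Z)$, the norm $|\cdot|$ is Euclidean, $n\ge2$ and $\phi=\frac{1+\sqrt5}{2}$. A vector $\alpha\in\R^n$ is {\it totally irrational} if $1,\alpha_1,\dots,\alpha_n$ are linearly independent over $\Z$. Let $\omega_+(\alpha)$ be the supremum of those $w$ for which
$$
\|m\cdot\alpha\|\le|m|^{-w},\qquad m_1,\dots,m_n\ge0,
$$
has infinitely many solutions $m\in\Z^n$. Without the sign condition Dirichlet's theorem would give the exponent $n$. The subject begins with a result from \cite{S1}.

\stat{Theorem A. {\rm (W.M. Schmidt)}}{Every totally irrational $\alpha\in\R^2$ satisfies $\omega_+(\alpha)\ge\phi$.}

Schmidt \cite{S2} conjectured that in fact $\omega_+(\alpha)\ge2$. Moshchevitin \cite{M} refuted this by constructing a pair with $\omega_+\le1.94696^+$. The optimal exponent was then found by Roy \cite{R1} for $n=2$, and by Champagne and Roy in general (see \cite{CR}).

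\stat{Theorem B.}{For every $n\ge2$ the least value of $\omega_+$ on totally irrational vectors is $\phi$.}

So the exponent in Moshchevitin's theorem cannot be lowered any further. Here we determine how many counterexamples there are with each exponent. Let $E_n(\sigma)$ be the set of totally irrational $\alpha\in\R^n$ with $\omega_+(\alpha)=\sigma$. We write $\dim_H$ and $\dim_P$ for the Hausdorff and packing dimensions. Denote by $\sigma_0=1.764^+$ the largest real root of $x^4-4x^2+x+1$.

\stat{Theorem 1.}{For $\phi\le\sigma<2$ one has
$$
\dim_HE_2(\sigma)=
\begin{cases}
2-\dfrac1\sigma-\dfrac1{\sigma^2-1}, & \phi\le\sigma\le\sigma_0,\\[4mm]
2-\left(\dfrac{\sqrt{(2-\sigma)(\sigma-1)}+\sqrt{\sigma^2+2\sigma-2}}{2\sigma-1}\right)^2, & \sigma_0\le\sigma<2,
\end{cases}
$$
and
$$\dim_PE_2(\sigma)=\frac{4\sigma-4}{2\sigma-1}.$$}

For example, the pairs with Moshchevitin's exponent $1.94696^+$ form a set of Hausdorff dimension $1.187^+$.

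\stat{Theorem 2.}{For every $n\ge2$ one has
$$
\dim_HE_n(\phi)=3-\sqrt5,\qquad \dim_PE_n(\phi)=2-\frac2{\sqrt5}.
$$
Both dimensions of $E_n(\sigma)$ are non-decreasing in $\sigma\in[\phi,n)$ and tend to $\frac{n^2}{n+1}$ as $\sigma\to n$.}

These theorems come from a formula which holds for all $n$ and $\sigma$. To state it, call $x\in\R^{n+1}$ a {\it type} if $0\le x_1\le\dots\le x_{n+1}$. Two types form a {\it step} $x\to y$ of {\it index} $k\in\{1,\dots,n\}$ if
\begin{equation}\label{step}
y_j=x_j\quad(j<k),\qquad y_j\ge x_{j+1}\quad(k\le j\le n).
\end{equation}
In this case $x\le y$ coordinatewise. Put $S(x)=x_1+\dots+x_{n+1}$, $a^+=\max(a,0)$ and
$$
\tau_j(x,y)=\sum_{i=1}^{n+1}(y_j-x_i)^+-\sum_{i<j}(y_j-y_i),\qquad g(x,y)=\sum_{j=1}^n\tau_j(x,y),
$$
\begin{equation}\label{kappa}
\kappa(x,y)=\max\left(\frac{S(y)}{y_n},\ \frac1{x_{n+1}}\sum_{i=1}^{n+1}\min(y_i,x_{n+1})\right)-1 .
\end{equation}
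A {\it chain} $X$ is a sequence of steps $x^1\to x^2\to\cdots$ with $x^\nu_1\to\infty$ and $S(x^\nu)/\nu^2\to\infty$. For $0\le t\le S(x^{\nu+1})-S(x^\nu)$ put
\begin{equation}\label{G}
G_X(S(x^\nu)+t)=\sum_{\mu<\nu}g(x^\mu,x^{\mu+1})+\sum_{j=1}^n\min\bigl(t,\tau_j(x^\nu,x^{\nu+1})\bigr).
\end{equation}
Finally let
$$
\kappa(X)=\limsup_{\nu\to\infty}\kappa(x^\nu,x^{\nu+1}),\quad
\underline\Delta(X)=\liminf_{q\to\infty}\frac{G_X(q)}q,\quad
\overline\Delta(X)=\limsup_{q\to\infty}\frac{G_X(q)}q .
$$

\stat{Theorem 3.}{For $n\ge2$ and $\phi\le\sigma<n$ one has
$$
\dim_HE_n(\sigma)=\sup_{\kappa(X)\le\sigma}\underline\Delta(X),\qquad
\dim_PE_n(\sigma)=\sup_{\kappa(X)\le\sigma}\overline\Delta(X).
$$
The set of totally irrational $\alpha$ with $\omega_+(\alpha)\le\sigma$ has the same dimensions.}

Thus the totally irrational vectors with $\omega_+<n$ form a set of dimension $n^2/(n+1)$, which is the dimension of the set of all singular vectors \cite{C,CC}. The proofs are unchanged if $\omega_+$ is defined with strictly positive $m_i$. For $n\ge3$ and $\phi<\sigma<n$ we have not evaluated the suprema in closed form.

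Let us compare this with earlier metric results. Large exponents were treated by Bugeaud and Kristensen \cite{BK}: for $n=2$ one has $\omega_+=2$ almost everywhere, and $\dim_HE_2(\sigma)=1+3/(\sigma+1)$ for $\sigma>2$. For $\sigma<2$ we know of no earlier positive lower bound. Upper bounds were available, since by an inequality of Schmidt (see \cite{BK}) and Jarn\'{\i}k's identity every pair in $E_2(\sigma)$ has uniform exponent of simultaneous approximation at least $1/\sigma$. The dimensions of this larger set were estimated by Bugeaud, Cheung and Chevallier \cite{BCC} and determined by Das, Fishman, Simmons and Urba\'nski \cite{DFSU}. For $\sigma\ge\sigma_0$ our Hausdorff dimension equals the lower bound obtained in \cite{BCC} for the larger set. For $\sigma<\sigma_0$ it is strictly smaller.

Chains are a variant of Roy's canvases \cite{R2} in the parametric geometry of numbers of Schmidt and Summerer. Theorem 3 is modelled on the variational principle of \cite{DFSU}. That principle concerns successive minima only and does not see signs, so we give a direct proof. The idea of keeping all good approximations away from the positive cone comes from \cite{M,R1,CR}. Our use of best approximations in the upper bound follows \cite{C,CC}.

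\section{The construction}

Implied constants depend only on $n$ unless we say otherwise. We use the following standard facts about the successive minima $\lambda_1\le\dots\le\lambda_d$ of a Euclidean lattice $\Gamma$ of rank $d\le n+1$ (see \cite{Ca}).

\smallskip
(L1) One has $\lambda_1\cdots\lambda_d\asymp\det\Gamma$. So if $A_1\cdots A_d\asymp\det\Gamma$, and either $\lambda_i\ll A_i$ for all $i$ or $\lambda_i\gg A_i$ for all $i$, then $\lambda_i\asymp A_i$ for all $i$.

(L2) The number of lattice vectors of length at most $R$ is $\ll\prod_i\max(1,R/\lambda_i)$.

(L3) Every real linear combination of lattice vectors of length at most $R$ lies within $O(R)$ of $\Gamma$.

(L4) If the Gram--Schmidt lengths of a basis are $\asymp A_1,\dots,A_d$, where $A_1\le\dots\le A_d$, then $\lambda_i\asymp A_i$.

(L5) The first minimum of the dual lattice is $\asymp1/\lambda_d$.
\smallskip

By {\it minimal vectors} we mean $b_1,\dots,b_d$, where $b_j$ is a shortest lattice vector outside the span of $b_1,\dots,b_{j-1}$.

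To a closed ball $B(\beta,r)$ in a Euclidean affine space we attach the Euclidean norm
$$
|f|_{\beta,r}=\bigl(|\nabla f|^2+f(\beta)^2/r^2\bigr)^{1/2}
$$
on affine functions $f$. Moving $\beta$ by at most $cr$ changes this norm by a factor of at most $1+c$.

Let ${\cal Z}$ be the lattice of functions $f(\beta)=m_0+m\cdot\beta$ on $\R^n$ with integer coefficients. For a rational point $z$ with least denominator $Q$, let $\Gamma_z=\{f\in{\cal Z}:f(z)=0\}$, with the norm $|\nabla f|$. We identify it with $\{m\in\Z^n:m\cdot z\in\Z\}$, so $\det\Gamma_z=Q$. For $f\in{\cal Z}\setminus\Gamma_z$ one has $|f(z)|\ge1/Q$.

A step $x\to y$ of index $k$ is {\it $L$-separated} if
$$
y_{j+1}\ge y_j+L\quad(1\le j\le n),\qquad y_j\ge x_{j+1}+L,\quad|y_j-x_{n+1}|\ge L\quad(k\le j\le n).
$$

\stat{Fundamental Lemma.}{There is $L=L(n)$ with the following property. Let $X$ be a chain such that all the steps of $0=x^0\to x^1\to x^2\to\cdots$ are $L$-separated. Put $r_\nu=e^{-S(x^\nu)}$. Then there exist a compact set ${\cal K}\subset\R^n$, a probability measure ${\sf P}$ on ${\cal K}$, and for each $\alpha\in{\cal K}$ rational points $z_\nu$ with denominators $Q_\nu$, such that:

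{\rm(i)} $\lambda_j(\Gamma_{z_\nu})\asymp e^{x^\nu_j}$ for $1\le j\le n$, and hence $Q_\nu r_\nu\asymp e^{-x^\nu_{n+1}}$;

{\rm(ii)} all coordinates of $\alpha-z_\nu$ lie in $[\frac34r_\nu,\frac54r_\nu]$;

{\rm(iii)} every ball $U$ of radius $e^{-q}$ satisfies ${\sf P}(U)\le e^{-G_X(q)+o(q)}$ as $q\to\infty$.}

The proof is postponed to Section 9. The signs are controlled by condition (ii).

\section{Operations on chains}

For a type $x$ let $N_x(\theta)=\#\{i:x_i>\theta\}$. Then $S(x)=\int_0^\infty N_x$, and for types $x\le y$ one has
\begin{equation}\label{int}
\tau_j(x,y)=\int_0^{y_j}(N_y-N_x),\qquad g(x,y)=\int_0^\infty(N_y-N_x)(N_y-1).
\end{equation}
In particular $0\le\tau_1\le\dots\le\tau_n\le S(y)-S(x)$. So $G_X$ is continuous, has slopes in $[0,n]$, and is concave between consecutive points $S(x^\nu)$. Hence $\underline\Delta(X)$ may be computed along these points. For types $x\le u\le y$ formula (\ref{int}) gives
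\begin{equation}\label{super}
g(x,y)-g(x,u)-g(u,y)=\int_0^\infty(N_u-N_x)(N_y-N_u)\ge0 .
\end{equation}

The {\it intermediate types} of a step $x\to y$ of index $k$ are
$$
u(s)=\bigl(\max(x_j,\min(y_j,s))\bigr)_{1\le j\le n+1},\qquad0\le s\le y_{n+1}.
$$
They move continuously from $x$ to $y$. The function $N_{u(s)}$ equals $N_y$ on $[0,s)$ and $N_x$ on $[s,\infty)$. So for $u=u(s)$ the integral in (\ref{super}) vanishes. If the step belongs to a chain $X$, then (\ref{int}) also gives
\begin{equation}\label{inter}
G_X(S(u))=G_X(S(x))+g(x,u).
\end{equation}
For $s\le y_n$ the pair $u(s)\to y$ is a step, whose index is the least $j\ge k$ with $y_j\ge s$. Moreover $\kappa(u(s),y)\le\kappa(x,y)$, because $\theta^{-1}\sum_i\min(y_i,\theta)$ is non-increasing in $\theta$.

\stat{Lemma 1.}{If $\kappa(X)<\sigma<n$, then there is a chain $X'$ with $\kappa(X')=\sigma$, $\underline\Delta(X')\ge\underline\Delta(X)$ and $\overline\Delta(X')\ge\overline\Delta(X)$.}

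Proof. Since $x_1^\nu\to\infty$, infinitely many steps have index 1. Take such a step $x^\nu\to x^{\nu+1}$, so late that it and all later steps have $\kappa<\sigma$. Let $u$ move from $x^{\nu+1}$ through the intermediate types of the later steps. Then $x^\nu\to u$ is always a step of index 1. The value $\kappa(x^\nu,u)$ changes continuously, and it is at least $n$ once $u_1\ge x^\nu_{n+1}$.

Stop when this value first equals $\sigma$, say at the type $u=u(s)$ of the step $x^\mu\to y=x^{\mu+1}$. While $s$ runs over $[y_n,y_{n+1}]$, the second term of the maximum defining $\kappa(x^\nu,u(s))$ is constant, and the first is at most $S(y)/y_n<1+\sigma$. So we stop with $s\le y_n$, and $u\to y$ is a step with $\kappa<\sigma$.

Replace the block $x^\nu\to\dots\to x^{\mu+1}$ by $x^\nu\to u\to x^{\mu+1}$. Do this for infinitely many disjoint blocks, so far apart that the upper limit $\overline\Delta(X)$ is approached outside them. No block gains terms, so we get a chain $X'$, and $\kappa(X')=\sigma$. By (\ref{super}) and (\ref{inter}) we have $G_{X'}\ge G_X$ outside the blocks and at the three points $S(x^\nu),S(u),S(x^{\mu+1})$ of each block. This gives both inequalities. $\Box$

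\medskip
Call a chain {\it fine} if $x_n^{\nu+1}/x^\nu_{n+1}\to1$. For a fine chain (\ref{kappa}) shows that
\begin{equation}\label{fine}
\kappa(X)+1=\limsup_{\nu\to\infty}S(x^\nu)/x_n^\nu .
\end{equation}

\stat{Lemma 2.}{For every chain $X$ there is a fine chain $X'$ with $\kappa(X')=\kappa(X)$ and $G_{X'}=G_X$.}

Proof. Into each step $x\to y$ insert the types $u(s)=(\min(y_j,s))_j$ for $s=x_{n+1}$ and for all perfect cubes $s\in(x_{n+1},y_n)$. Consecutive types still form steps. The function $G_X$ does not change, by (\ref{inter}) and the equality in (\ref{super}). A type $u$ inserted after $x^\nu$ receives a number at most $2\nu+S(u)^{1/3}$, so we obtain a chain. It is fine because the ratio of consecutive cubes tends to 1. Finally, $S(u(s))/u_n(s)=s^{-1}\sum_i\min(y_i,s)$ is largest at $s=x_{n+1}$, where it is the second term in (\ref{kappa}). Now apply (\ref{fine}). $\Box$

\stat{Lemma 3.}{Let $u^1,u^2,\ldots\in[0,\infty)^{n+1}$ and $S(u^\nu)/\nu^2\to\infty$. Suppose that the inequalities $u^\nu_j\le u^\nu_{j+1}$, and the relations (\ref{step}) for $u^\nu,u^{\nu+1}$ with $k=k_\nu$, hold with errors at most $C$. Suppose also that $k_\nu=1$ infinitely often. Then for any $L>0$ there is a chain $X$ with $x^\nu=u^\nu+O(\nu)$ such that all the steps of $0\to x^1\to x^2\to\cdots$ are $L$-separated. The right side of (\ref{G}), computed from the vectors $u^\mu$, equals $G_X(S(u^\nu)+t)+O(\nu^2)$. The constants depend on $n,C,L$.}

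Proof. Put $x^0=u^0=0$, $k_0=1$ and $K=C+3L$. Define $x_j^{\nu+1}=x_j^\nu$ for $j<k_\nu$, and
$$
x_j^{\nu+1}=u_j^{\nu+1}+K(2\nu+2+j)-\varepsilon\qquad(k_\nu\le j\le n+1),
$$
choosing each time $\varepsilon\in\{0,2L\}$ so that $|x_j^{\nu+1}-x^\nu_{n+1}|\ge L$. By induction
$$-C\nu\le x_j^\nu-u_j^\nu\le K(2\nu+j).$$
Hence the differences $x_j^{\nu+1}-x^\nu_{j+1}$ with $j\ge k_\nu$ and $x^{\nu+1}_{j+1}-x_j^{\nu+1}$ with $j+1\ge k_\nu$ are at least $K-C-2L=L$. The other gaps of $x^{\nu+1}$ are inherited from $x^\nu$. Each step of index 1 raises the first coordinate by at least $L$, so $X$ is a chain. The last assertion holds because $S$, $\tau_j$ and $G_X$ are Lipschitz functions. $\Box$

\section{Vectors with positive coordinates}

The first lemma is a form of Schmidt's argument from \cite{S1}.

\stat{Lemma 4.}{If $z_\nu\ne\alpha$ are rational points and $M_\nu=\lambda_n(\Gamma_{z_\nu})\to\infty$, then
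$$
\omega_+(\alpha)+1\ge\limsup_{\nu\to\infty}\frac{-\log|\alpha-z_\nu|}{\log M_\nu}.
$$}

Proof. By (L3) there is $m\in\Gamma_{z_\nu}$ with all coordinates positive and $\asymp M_\nu$. It satisfies $\|m\cdot\alpha\|\le|m|\,|\alpha-z_\nu|$. $\Box$

\stat{Lemma 5.}{Suppose that the chain in the Fundamental Lemma is fine and that $\kappa(X)=\sigma<\infty$. Then ${\cal K}\subset E_n(\sigma)$.}

Proof. Let $\alpha\in{\cal K}$. By (i) and (ii) there is $c>0$ such that
\begin{equation}\label{range}
|m|\le ce^{x^\nu_{n+1}}
\end{equation}
implies $|m\cdot(\alpha-z_\nu)|\le1/(2Q_\nu)$. A fixed non-zero $m\in\Z^n$ satisfies (\ref{range}) for large $\nu$. It also lies outside $\Gamma_{z_\nu}$ for large $\nu$, since $x_1^\nu\to\infty$. Then $\|m\cdot\alpha\|\ge1/(2Q_\nu)$. So $\alpha$ is totally irrational.

Now let $m$ have non-negative coordinates, and take the least $\nu$ for which (\ref{range}) holds. As $m\cdot z_\nu\in Q_\nu^{-1}\Z$, condition (ii) gives
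$$
\|m\cdot\alpha\|\ge m\cdot(\alpha-z_\nu)\ge\tfrac34|m|e^{-S(x^\nu)}.
$$
When $|m|\to\infty$ we have $\log|m|>x^{\nu-1}_{n+1}+\log c=(1+o(1))x_n^\nu$. By (\ref{fine}) it follows that $S(x^\nu)\le(1+\sigma+o(1))\log|m|$. Thus $\omega_+(\alpha)\le\sigma$. Lemma 4 and (\ref{fine}) give the opposite inequality. $\Box$

\section{Best approximations}

\stat{Lemma 6.}{Let $z$ be a rational point with denominator $Q$ and let $r>0$. Put $u_j=\log\lambda_j(\Gamma_z)$ for $j\le n$ and $u_{n+1}=-\log(Qr)$. Suppose that $u_n\le u_{n+1}+O(1)$. Consider rational points $z'\ne z$ with $|z'-z|\ll r$, and put $v_j=\log\lambda_j(\Gamma_{z'})$.

{\rm1.} For each $z'$ there is $k\le n$ such that $u_j-O(1)\le v_j\le u_j$ for $j<k$, and $v_j\ge u_{j+1}-O(1)$ for $k\le j\le n$.

{\rm2.} Let $t\ge0$. The points $z'$ for which $v=(v_1,\dots,v_n)$ lies in a given unit cube can be covered by $\ll\exp\sum_{j=1}^n\min(t,\tau_j(u,v))$ balls of radius $re^{-t}$.}

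Note that $\tau_j(u,v)$ involves only $v_1,\dots,v_j$.

Proof. Give ${\cal Z}$ the norm $|\cdot|_{z,r}$. Functions outside $\Gamma_z$ have norm at least $e^{u_{n+1}}$, so $\lambda_j({\cal Z})\gg e^{u_j}$ for all $j\le n+1$. On $\Gamma_{z'}$ this norm is $\asymp|\nabla f|$. Hence $v_j\ge u_j-O(1)$.

Let $b_1,\dots,b_n$ be minimal vectors of $\Gamma_z$, and let $k$ be the first index with $b_k(z')\ne0$. Then $v_j\le u_j$ for $j<k$. For $j\ge k$, among any $j$ independent elements of $\Gamma_{z'}$ one lies outside the span of $b_1,\dots,b_j$, and so has norm $\gg e^{u_{j+1}}$. This proves the first statement.

Let $0\le l\le n$ and let $b_j'$ be minimal vectors of $\Gamma_{z'}$. The common zero set $\Pi$ of $b'_1,\dots,b'_l$ has dimension $n-l$ and contains $z'$. It is also the zero set of each of the tuples
$$
f_j=b_j'+\sum_{i<j}a_{ij}b_i'\quad(1\le j\le l),\qquad a_{ij}\in\Z,\quad|a_{ij}|\le e^{v_j-v_i}.
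$$
There are at least $\exp\sum_{i<j\le l}(v_j-v_i)$ such tuples, and they satisfy $|f_j|_{z,r}\ll e^{v_j}$. By (L2) the number of all tuples in ${\cal Z}$ with these bounds is $\ll\exp\sum_{j\le l}\sum_i(v_j-u_i)^+$. So there are $\ll e^{\tau_1+\dots+\tau_l}$ possible subspaces $\Pi$. In each of them the points within $O(r)$ of $z$ are covered by $\ll e^{(n-l)t}$ balls of radius $re^{-t}$.

The numbers $\tau_j$ are non-decreasing up to $O(1)$, by (\ref{int}) and $v_j\ge u_j-O(1)$. It remains to take the largest $l$ with $\tau_l\le t$, or $l=0$ if there is none. $\Box$

\stat{Lemma 7.}{To every totally irrational $\alpha$ with $\omega_+(\alpha)<\infty$ one can attach a rational point $z(\alpha)$ and a chain $X(\alpha)$ with $\kappa(X(\alpha))\le\omega_+(\alpha)$, so that the following holds. For fixed $z$ and $s>0$, the set of $\alpha$ with
$$
z(\alpha)=z,\qquad G_{X(\alpha)}(q)\le sq
$$
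can be covered by $e^{sq+o(q)}$ balls of radius $e^{-q}$.}

Proof. Let $1=Q_1<Q_2<\cdots$ be the denominators of the best simultaneous approximations $z_i$ to $\alpha$, and let $\xi_i=Q_i|\alpha-z_i|$. Thus $\xi_i$ decreases to zero and ${\rm dist}(a\alpha,\Z^n)\ge\xi_{i-1}$ for $0<a<Q_i$. We use only $i\ge i_1$, where $\xi_{i_1-1}<1$.

The lattice dual to $\Gamma_{z_i}$ consists of the vectors $az_i-m$ with $m\in\Z^n$ and integers $|a|\le Q_i/2$. For $a\ne0$ such a vector has length at least $\xi_{i-1}-\xi_i/2\ge\xi_{i-1}/2$. The non-zero vector $Q_{i-1}(z_i-z_{i-1})$ of this lattice has length at most $2\xi_{i-1}$. So $\lambda_n(\Gamma_{z_i})\asymp1/\xi_{i-1}$ by (L5). Put
$$
u(i)=\bigl(\log\lambda_1(\Gamma_{z_i}),\dots,\log\lambda_n(\Gamma_{z_i}),-\log\xi_i\bigr).
$$
Then
\begin{equation}\label{best}
u_n(i)=-\log\xi_{i-1}+O(1),\qquad S(u(i))=-\log|\alpha-z_i|+O(1).
\end{equation}
So Lemma 6 applies to $z=z_i$, $r=|\alpha-z_i|$ and any later best approximation $z'$. Also $u_1(i)\to\infty$, since a vector $m$ lying in infinitely many $\Gamma_{z_i}$ satisfies $m\cdot\alpha\in\Z$.

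Put $u^\nu=u(i_\nu)$ and $z^\nu=z_{i_\nu}$, where $i_{\nu+1}$ is the first $i>i_\nu$ with $S(u(i))\ge S(u^\nu)+\nu^2$. Then $S(u^\nu)\gg(\nu-1)^3$. The vector $\tilde u=u(i_{\nu+1}-1)$ satisfies $S(\tilde u)\le S(u^\nu)+\nu^2$, and $\tilde u\ge u^\nu-O(1)$ coordinatewise. Therefore
\begin{equation}\label{close}
u_n^{\nu+1}=\tilde u_{n+1}+O(1)=u^\nu_{n+1}+O(\nu^2).
\end{equation}
Lemma 6 supplies indices $k_\nu$. If $k_\nu>1$ then $u_1^{\nu+1}\le u_1^\nu$, so $k_\nu=1$ infinitely often. Let $X=X(\alpha)$ be the chain given by Lemma 3 with $L=1$, and let $z(\alpha)=z^1$. By Lemma 4 and (\ref{best}),
$$\limsup_{\nu\to\infty} S(u^\nu)/u_n^\nu\le1+\omega_+(\alpha).$$
In particular $u_n^\nu/\nu^2\to\infty$. So $X$ is fine by (\ref{close}), and $\kappa(X)\le\omega_+(\alpha)$ by (\ref{fine}).

Given $q$, define $\nu$ by $S(u^\nu)\le q<S(u^{\nu+1})$. Then $\nu\ll q^{1/3}$. All coordinates of $u^1,\dots,u^\nu$ and the first $n$ coordinates of $u^{\nu+1}$ are $O(q)$. So there are $e^{o(q)}$ possibilities for $\nu$ and for the integer parts of these coordinates. Fix one of them.

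We now use the second statement of Lemma 6. With $t\to\infty$ it shows that for $\mu<\nu$ each $z^\mu$ has $\ll e^{g(u^\mu,u^{\mu+1})}$ possible successors $z^{\mu+1}$. At $z^\nu$ we apply it with $t=q-S(u^\nu)$. By the last assertion of Lemma 3, all possible points $z^{\nu+1}$ are covered by $e^{sq+O(\nu^2)}$ balls of radius $e^{-q}$. Since $|\alpha-z^{\nu+1}|\ll e^{-q}$, the lemma follows. $\Box$

\section{Proof of Theorem 3}

Let $\kappa(X)\le\sigma$; such chains exist by (\ref{gold}) below. By Lemmas 1 and 2 we may suppose, without decreasing $\underline\Delta$ or $\overline\Delta$, that $X$ is fine and $\kappa(X)=\sigma$. Lemma 3 makes the steps $L(n)$-separated. Since $x_n^\nu/\nu^2\to\infty$, this preserves fineness and the values $\kappa$, $\underline\Delta$, $\overline\Delta$. The Fundamental Lemma and Lemma 5 now give a measure ${\sf P}$ on $E_n(\sigma)$. By (iii) its lower and upper local dimensions are everywhere at least $\underline\Delta(X)$ and $\overline\Delta(X)$. These numbers are therefore lower bounds for $\dim_HE_n(\sigma)$ and $\dim_PE_n(\sigma)$ respectively \cite[Chapter 2]{F}.

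Conversely, split the set of totally irrational $\alpha$ with $\omega_+(\alpha)\le\sigma$ into countably many parts according to $z(\alpha)$. Fix one part, and let $W_q$ be the union of the balls from Lemma 7, for integers $q$. If $s>\sup_{\kappa(X)\le\sigma}\underline\Delta(X)$, then every point of the part lies in infinitely many $W_q$. So the part has Hausdorff dimension at most $s$. If $s>\sup_{\kappa(X)\le\sigma}\overline\Delta(X)$, then the part is covered by the sets $\bigcap_{q\ge q_0}W_q$. Each of them has upper box dimension at most $s$, so the part has packing dimension at most $s$. $\Box$

\section{Proof of Theorem 2}

In this section and the next one, error terms may depend on the chain. Monotonicity in $\sigma$ is clear from Theorem 3.

\medskip
{\it The exponent $\phi$.} Let $\kappa(X)\le\phi$. Consider the infinitely many steps $x\to y$ of index at most $n-1$, and write $b=x_n$. As $y_{n-1}\ge b$ and $y_n\ge x_{n+1}$, the bounds for $\kappa$ at this step and at the preceding one give
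$$
b\le\sum_{i\le n-1}\min(y_i,x_{n+1})\le(\phi-1+o(1))x_{n+1},\qquad x_{n-1}+x_{n+1}\le(\phi+o(1))b .
$$
Since $\phi(\phi-1)=1$, this forces
$$
x_{n+1}\sim\phi b,\quad x_{n-1}=o(b),\quad y_{n-1}\sim b,\quad y_j=o(b)\ \ (j<n-1).
$$
Hence $\tau_{n-1}\sim b$ and $\tau_j=o(b)$ for $j<n-1$. By (\ref{super}) and (\ref{int}) we have $G_X(S(x))\le g(0,x)=(2+o(1))b$. So
\begin{equation}\label{peak}
\frac{G_X(S(x)+t)}{S(x)+t}\le\frac{2b+2t}{(1+\phi)b+t}+o(1),\qquad0\le t\le\tau_{n-1}.
\end{equation}
Taking $t=0$ we get $\underline\Delta(X)\le2/(1+\phi)=3-\sqrt5$. The right side of (\ref{peak}) is at most $4/(2+\phi)+o(1)$. Outside the intervals in (\ref{peak}) the slope of $G_X$ is at most $1<4/(2+\phi)$. So $\overline\Delta(X)\le4/(2+\phi)=2-2/\sqrt5$.

The chain
\begin{equation}\label{gold}
x^\nu=\bigl((\nu+1)!,\ (\nu+2)!,\ \dots,\ (\nu+n)!,\ \phi\,(\nu+n)!\bigr)
\end{equation}
has steps of index 1 and $\kappa(X)=\phi$. Its steps satisfy $\tau_n(x,y)\sim2y_n$, so (\ref{peak}) is an equality for it. Thus both bounds are attained.

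\medskip
{\it Exponents near $n$.} Let $\kappa(X)<n$. Then $x_1^{\nu+1}<x^\nu_{n+1}$ for large $\nu$. Let $u$ be an intermediate type of $x^\nu\to x^{\nu+1}$. For all $\theta$ beyond a bound depending only on $X$, the non-decreasing sequence $N_{x^1}(\theta),\dots,N_{x^\nu}(\theta),N_u(\theta)$ starts at $0$ and does not jump from $0$ to $n+1$.

By (\ref{int}) and (\ref{inter}), $G_X(S(u))$ is the integral over $\theta$ of the sum of $(N'-N)(N'-1)$ over consecutive terms $N,N'$ of this sequence. If $N_u(\theta)\le n$, the sum is at most $(n-1)N_u(\theta)$. Otherwise let $l\ge1$ be the last term less than $n+1$. Then the sum is at most
$$
l(l-1)+(n+1-l)n=n^2-(l-1)(n-l)\le n^2 .
$$
In both cases it is at most $\frac{n^2}{n+1}N_u(\theta)$. Hence $\overline\Delta(X)\le n^2/(n+1)$.

On the other hand, let $0<p<1<\gamma<2-p$ and consider the chain $x^\nu=p^{-\nu}(p,1,\dots,1,\gamma)$. Here
$$\kappa(X)=\max(n-2+p+\gamma,\ n-1+1/\gamma)<n.$$
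At the $\nu$-th step $p^\nu\tau_1=1-p$, and $p^\nu\tau_j=(1/p-1)(n+p)-(\gamma-1)$ for $j\ge2$. Summing the geometric progression we find
$$
\underline\Delta(X)=\frac{n(n-1+p)-(n-1)(\gamma-1)\frac p{1-p}}{n-1+p+\gamma}.
$$
This tends to $n^2/(n+1)$ if first $\gamma\to1$ and then $p\to1$. $\Box$

\section{Proof of Theorem 1}

The case $\sigma=\phi$ is contained in Theorem 2, so let $\phi<\sigma<2$. Put
$$
\gamma=\frac1{\sigma-1},\qquad p_*=\sigma-\gamma\in(0,1/\gamma),\qquad h(p)=\frac{2-\sigma p}{(1-p)(\sigma+(\sigma-1)p)} .
$$
Note that
\begin{equation}\label{h}
2-h(p)=\frac{2+2p-(\gamma-1)\frac p{1-p}}{1+\gamma+p}.
\end{equation}
We claim that for $n=2$ the suprema in Theorem 3 are
\begin{equation}\label{claim}
2-\min_{0\le p\le p_*}h(p)\qquad\text{and}\qquad\frac4{2+\gamma}=\frac{4\sigma-4}{2\sigma-1}.
\end{equation}
For a step $(a,b,c)\to(a',b',c')$ with $b\le a'\le c\le b'$ one has
\begin{equation}\label{g2}
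\tau_1=2a'-a-b,\qquad g=2(a'+b')-2(a+b)-(c-a').
\end{equation}

{\it Lower bounds.} For $0<p\le p_*$ the chain $x^\nu=p^{-\nu}(p,1,\gamma)$ has $\kappa(X)=\max(p+\gamma,\,1+1/\gamma)=\sigma$. By (\ref{g2}) and (\ref{h}) we get $\underline\Delta(X)=2-h(p)$. At the points $q=S(x^\nu)+\tau_1$ the ratio $G_X(q)/q$ tends to $\bigl(4-(\gamma-1)\frac p{1-p}\bigr)/(2+\gamma)$, and here we may let $p\to0$.

\medskip
{\it Upper bounds.} The values (\ref{claim}) are continuous in $\sigma$, so it is enough to treat chains with $\kappa(X)<\sigma$. Discard finitely many terms, and let $(a_i,b_i,c_i)$, $i\ge1$, be those types of the chain after which the first coordinate changes. The step leaving such a type has index 1 and makes the first coordinate equal to $a_{i+1}$. By (\ref{kappa}) we have $\min(a_{i+1},c_i)\le(\sigma-1)c_i<c_i$. So
$$
b_i\le a_{i+1},\qquad\gamma a_{i+1}\le c_i\le b_{i+1},\qquad a_i+c_i\le\sigma b_i .
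$$
In particular $p_i=a_i/a_{i+1}\le p_*$. Put $R_i=(a_1+\dots+a_i)/a_i$. From (\ref{super}) and (\ref{g2}) we obtain
\begin{equation}\label{sum}
G_X(a_i+b_i+c_i)\le2(a_i+b_i)-(\gamma-1)R_ia_i+O(1).
\end{equation}

Let $0<s<\underline\Delta(X)$. Then for large $i$
$$
s(a_i+b_i+c_i)\le2(a_i+b_i)-(\gamma-1)R_ia_i .
$$
As $s<2$, this remains true when $b_i$ is replaced by $a_{i+1}$ and $c_i$ by $\gamma a_{i+1}$. So
$$
s(1+\gamma+p_i)\le2+2p_i-(\gamma-1)p_iR_i .
$$
The sequence $R_i$ is bounded, because $R_{i+1}=1+p_iR_i$ and $p_i\le p_*<1$. Hence along a subsequence $R_{i+1}\le R_i+o(1)$, that is, $R_i\ge1/(1-p_i)-o(1)$. Now (\ref{h}) gives $s\le2-\min_{[0,p_*]}h$.

The slope of $G_X$ equals 2 on the intervals $[a_i+b_i+c_i,\ 2a_{i+1}+c_i]$ and is at most 1 elsewhere. Since $1<4/(2+\gamma)<2$, the function $G_X(q)-4q/(2+\gamma)$ has its local maxima at the right ends of these intervals. There $q\ge(2+\gamma)a_{i+1}$, and $G_X(q)\le4a_{i+1}+O(1)$ by (\ref{sum}). So $\overline\Delta(X)\le4/(2+\gamma)$, and the claim (\ref{claim}) is proved.

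\medskip
{\it The minimum of $h$.} We have
$$
(2\sigma-1)h(p)=\frac{(2-\sigma)(\sigma-1)}{(\sigma-1)(1-p)}+\frac{\sigma^2+2\sigma-2}{\sigma+(\sigma-1)p},
$$
so $h$ is convex on $[0,1)$. Also $h'(0)=2/\sigma^2-1<0$. At $p=p_*$ the two denominators are $\sigma(2-\sigma)$ and $\sigma^2-1$, which gives
$$
h(p_*)=\frac1\sigma+\frac1{\sigma^2-1},\qquad h'(p_*)=\frac{\sigma^4-4\sigma^2+\sigma+1}{\sigma^2(2-\sigma)(\sigma-1)(\sigma+1)^2}.
$$
The last numerator increases on $[\phi,2]$ and vanishes at $\sigma_0$. So for $\sigma\le\sigma_0$ the minimum is $h(p_*)$. For $\sigma\ge\sigma_0$ it is attained at the critical point of $h$. The two denominators have the constant sum $2\sigma-1$, so by the Cauchy--Schwarz inequality the minimum is then
$$
\frac{\bigl(\sqrt{(2-\sigma)(\sigma-1)}+\sqrt{\sigma^2+2\sigma-2}\bigr)^2}{(2\sigma-1)^2}.
$$
Theorem 1 follows. $\Box$

\section{Fundamental Lemma: the proof}

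We pass from one rational point to the next by cutting a ball with rational hyperplanes, one at a time. The following lemma describes one cut. Put $\eta=1/(4n)$.

\stat{Lemma 8.}{Let $\Pi$ be a Euclidean affine space of dimension $d$, $1\le d\le n$, and let $\Gamma$ be a lattice of rank $d+1$ of affine functions on $\Pi$. Let $A_1\le\dots\le A_{d+1}$ be its minima for the norm attached to a ball $B(\beta_0,r)\subset\Pi$. Let
$$
Y\ge2A_2,\qquad H=\prod_{i=1}^{d+1}\max(1,Y/A_i),\qquad\rho=r/H .
$$
Then there are $\gg H^d$ pairs $(\beta,f)$, with $f\in\Gamma$ primitive and $f(\beta)=0$, such that:

{\rm1)} the balls $B(\beta,\rho)$ are disjoint and lie in $B(\beta_0,r)$;

{\rm2)} $|\nabla f|\asymp Y$;

{\rm3)} the restriction of $\Gamma$ to $\Pi'=\{f=0\}$ is a lattice whose minima for $|\cdot|_{\beta,\rho}$ are $\asymp\max(A_i,Y)$, $2\le i\le d+1$.

If $d\ge2$, $Y\ge A_{d+1}$, and a vector $w$ parallel to $\Pi$ with $|w|\le n$ is given, then we can also ensure that

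{\rm4)} $w$ lies within $\eta$ of a vector parallel to $\Pi'$.}

Proof. Write $|f|_0=|f|_{\beta_0,r}$ and $B'=B(\beta_0,r/2)$. Note that $H\ge4$, and that $|f|_{b,\rho}\ge\frac12|f|_0$ for $b\in B'$.

For $f\ne0$ the proportion of points $b\in B'$ with $|f(b)|<\delta r|f|_0$ is $O(\delta)$. Indeed, if $|\nabla f|\ge\frac12|f|_0$, these points lie in a slab of width $4\delta r$. Otherwise $|f(b)|\ge\frac12r|f|_0$ on all of $B'$.

Let $0<\varepsilon\le\frac12$. Call $b\in B'$ {\it bad} if $|f|_{b,\rho}<\varepsilon Y$ for some primitive $f\in\Gamma$. Such an $f$ satisfies $|f|_0\le Y$ and $|f(b)|<\varepsilon Yr/H$. So the proportion of bad points is
$$
\ll\frac{\varepsilon Y}H\sum_{f\ {\rm primitive},\ |f|_0\le Y}\frac1{|f|_0}.
$$
At most two primitive $f$ have $|f|_0<A_2$, and they contribute at most $2/A_1\le2H/Y$ to the sum. For $A_2\le R\le Y$ the number of $f$ with $|f|_0\le R$ is $\ll H(R/Y)^2$, by (L2). Dyadic summation shows that the whole sum is $\ll H/Y$. So we can fix $\varepsilon=\varepsilon(n)$ such that at most half of $B'$ is bad. Among the remaining points choose $\gg H^d$ points $b$ with mutual distances at least $5\rho$.

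For each of them the minima of $\Gamma$ for $|\cdot|_{b,\rho}$ are $\gg\max(A_i,Y)$. The determinant for this norm is $\asymp HA_1\cdots A_{d+1}=\prod_i\max(A_i,Y)$. By (L1) the minima are $\asymp\max(A_i,Y)$.

Let $V$ be the span of the first two minimal vectors for this norm. In the situation of 4), let $V$ be instead the whole space, which has dimension $d+1\ge3$. In both cases $V$ is spanned by lattice vectors of norm $\ll Y$. Choose $\psi\in V$ with $\psi(b)=0$ and $|\nabla\psi|=1$, and in the situation of 4) also with $\nabla\psi\cdot w=0$. Using (L3), approximate a large constant multiple of $Y\psi$ by a lattice vector, and let $f$ be the primitive vector with the same direction. Then $|f|_{b,\rho}\asymp Y$, and $\tilde f=f/|f|_{b,\rho}$ satisfies $|\tilde f-\psi|_{b,\rho}\le\eta/(2n)$.

It follows that $|\nabla\tilde f|\ge\frac12$ and $|\tilde f(b)|\le\rho/2$, and in the situation of 4) that $|\nabla\tilde f\cdot w|\le\eta/2$. This gives 2) and 4). It also gives a zero $\beta$ of $f$ with $|\beta-b|\le\rho$, and 1) follows.

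Finally, the norms $|\cdot|_{b,\rho}$ and $|\cdot|_{\beta,\rho}$ are comparable. For the second one, restriction to $\Pi'$ is the orthogonal projection along $f$. It divides the determinant by $|\nabla f|\asymp Y$, and the $i$-th minimum of the image is at most the $(i+1)$-th minimum of $\Gamma$. So (L1) gives 3). $\Box$

\medskip
{\it Flags.} Let ${\bf e}=(1,\dots,1)\in\R^n$. A {\it flag of level $\nu$} is a sequence of affine subspaces $\R^n=\Pi_0\supset\Pi_1\supset\dots\supset\Pi_n=\{z\}$ with two properties.

\smallskip
(a) $\Pi_j$ is the zero set in $\Pi_{j-1}$ of a primitive element $f_j$ of the lattice ${\cal Z}|_{\Pi_{j-1}}$, and $C_0^{-1}\le|\nabla f_j|e^{-x_j^\nu}\le C_0$. Here the gradient is taken in $\Pi_{j-1}$.

(b) For $0\le j\le n-1$ there is a vector $w_j$ parallel to $\Pi_j$ with $|w_j-{\bf e}|\le j\eta$.
\smallskip

At level 0 we take $\Pi_j=\{\beta:\beta_1=\dots=\beta_{j+1}\}$ for $j<n$, and $z=0$. We fix $C_0=C_0(n)$ large enough for this flag and for statement 2) of Lemma 8. The inductive step will use only (a), (b) and at most $n$ successive cuts. So none of the constants below depends on $\nu$ or $L$, and we take $L$ large compared with them.

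Consider a flag of level $\nu$. Write $x=x^\nu$, $y=x^{\nu+1}$, $r=r_\nu$ and $\tau_j=\tau_j(x,y)$, and put $y_0=\tau_0=0$. Let $k$ be the index of the step and $Q$ the denominator of $z$. Lifts of $f_1,\dots,f_n$ to ${\cal Z}$ form a basis of $\Gamma_z$ with Gram--Schmidt lengths $|\nabla f_j|$. By (L4) the point $z$ satisfies (i). We attach to the flag the ball
\begin{equation}\label{ball}
{\cal B}=B(z+rw_{k-1},\eta r)\subset B(z+r{\bf e},r/4).
\end{equation}
Every $\alpha\in{\cal B}$ satisfies (ii).

Adding to the lifts a function equal to $1/Q$ at $z$, we get a basis of ${\cal Z}$. So ${\cal Z}|_{\Pi_{k-1}}$ has a basis whose Gram--Schmidt lengths for $|\cdot|_{z,r}$ are $|\nabla f_k|,\dots,|\nabla f_n|,1/(Qr)$. Its minima are therefore $\asymp e^{x_k},\dots,e^{x_{n+1}}$. The same holds for the comparable norm attached to ${\cal B}\cap\Pi_{k-1}$.

\medskip
{\it The inductive step.} Start with $\Pi'_{k-1}=\Pi_{k-1}$, $w'_{k-1}=w_{k-1}$ and the ball ${\cal B}\cap\Pi_{k-1}$ of radius $\rho_{k-1}=\eta r$. For $j=k,\dots,n$ apply Lemma 8 to each of the current balls, with
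$$
\Pi=\Pi'_{j-1},\qquad\Gamma={\cal Z}|_\Pi,\qquad d=n+1-j,\qquad Y=e^{y_j}.
$$
Each pair $(\beta,f)$ gives a subspace $\Pi'_j$ and a ball in it with centre $\beta$ and some radius $\rho_j$. By 3) and induction, the minima before the $j$-th cut are $\asymp\exp\max(x_i,y_{j-1})$, $j\le i\le n+1$. So $Y\ge2A_2$ by separation. On $(y_{j-1},y_j)$ one has $N_y(\theta)-N_x(\theta)=\#\{i\ge j:x_i\le\theta\}$. Hence by (\ref{int})
$$
\log H=\sum_{i\ge j}\bigl(y_j-\max(x_i,y_{j-1})\bigr)^++O(1)=\tau_j-\tau_{j-1}+O(1).
$$
As $\tau_j=0$ for $j<k$, we get
\begin{equation}\label{radii}
\rho_j\asymp re^{-\tau_j}.
\end{equation}

We must also keep property (b) for $k\le j\le n-1$. By separation there are two cases.

If $y_j\ge x_{n+1}+L$, then $Y\ge A_{d+1}$ and $d\ge2$. We use 4) with $w=w'_{j-1}$ and obtain $w'_j$.

If $y_j\le x_{n+1}-L$, then the earlier cuts belong to the same case, and by induction $z\in\Pi'_{j-1}$. Since $\beta\in{\cal B}$, we have
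$$
|f(z)|\le|\nabla f|\,|z-\beta|\ll e^{y_j}r\ll e^{-L}/Q .
$$
So $f(z)=0$ and $z\in\Pi'_j$. The vector $w'_j=(\beta-z)/r$ is parallel to $\Pi_j'$, and $|w'_j-{\bf e}|\le k\eta\le j\eta$.

Thus every sequence of choices gives a flag $\Pi_0,\dots,\Pi_{k-1},\Pi'_k,\dots,\Pi'_n=\{z'\}$ of level $\nu+1$. From now on we replace each ball by the ball of $\R^n$ with the same centre and radius. This preserves inclusions and disjointness. We have
$$
S(y)=S(x)+\tau_n+(y_{n+1}-y_n)\ge S(x)+\tau_n+L ,
$$
so $r_{\nu+1}\ll e^{-L}\rho_n$ by (\ref{radii}). Hence the ball (\ref{ball}) of the new flag lies in $B(z',\rho_n)$. Therefore the balls (\ref{ball}) of each level are disjoint and lie in those of the preceding level. Let ${\cal K}$ be the resulting Cantor set. Conditions (i) and (ii) hold for its points.

\medskip
{\it The measure.} At every cut divide the mass equally among the new balls. This defines ${\sf P}$. Let $U$ be a ball of radius $e^{-q}$, where $q=S(x^\nu)+t$ and $0\le t\le S(x^{\nu+1})-S(x^\nu)$.

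In the step from level $\nu$, the $j$-th cut replaces a ball by $\gg(\rho_{j-1}/\rho_j)^d$ disjoint balls of radius $\rho_j$. Their centres lie in a subspace of dimension $d=n+1-j$, so $\ll\max(1,e^{-q}/\rho_j)^d$ of them meet $U$. By (\ref{radii}) the proportion of the new balls which meet $U$ is
$$
\ll\exp\Bigl(-(n+1-j)\bigl(\min(t,\tau_j)-\min(t,\tau_{j-1})\bigr)\Bigr).
$$
Multiplying over $j$, we see that $U$ contains a proportion $\ll\exp\bigl(-\sum_j\min(t,\tau_j)\bigr)$ of the mass of any ball of level $\nu$.

In the same way, each ball of level $\mu+1$ receives a proportion $\ll e^{-g(x^\mu,x^{\mu+1})}$ of the mass of the ball of level $\mu$ containing it. Finally, $U$ meets $O(1)$ balls of level $\nu$, since they are disjoint and have radius $\eta r_\nu\ge\eta e^{-q}$. So by (\ref{G})
$$
{\sf P}(U)\le e^{-G_X(q)+O(\nu)} .
$$
As $\nu=o(q)$, this is (iii). The Fundamental Lemma is proved. $\Box$

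\end{document}
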